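# The magnetization process of the 2-dimensional $J_1-J_2$ model near saturation: exact asymptotics, uniform in the frustration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state energy and the magnetization curve of the spin-1/2 $J_1-J_2$ model on the square lattice at small density $\rho$ of flipped spins, in the thermodynamical limit and without expanding in $\alpha=J_2/J_1$ or $\alpha^{-1}$. The result is a closed formula with a proven error bound that is uniform in $\alpha$. It holds for all $\alpha\ge0$ outside the asymmetric window $-\rho\lesssim\alpha-1/2\lesssim\rho^2$. It shows that the strong frustration expansion is governed by $\alpha^{-1}\ln(1/\rho)$ rather than by $\alpha^{-1}$, and it gives the whole crossover in this variable. For every fixed $\alpha>1/2$ we also prove that the transverse order near saturation is locally collinear.

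## I. Introduction

Just below the saturating field $B_s$, an antiferromagnet is a dilute gas of flipped spins, or magnons [1]. In two dimensions their effective repulsion vanishes like the inverse logarithm of the density [2]. One therefore expects $M_s-M\propto(B_s-B)\,|\ln(B_s-B)|$ for the magnetization [3]. Frustration can flatten the magnon band or split the lattice into nearly independent parts, so this law cannot hold uniformly in the couplings.

We study this question for the spin-1/2 Hamiltonian

$$H=H_1+\alpha H_2-B\sum_{\bf x}S_3({\bf x}),\qquad\alpha\ge0, \tag{1.1}$$

on a periodic square lattice with even side and $N$ sites. Here $H_1$ and $H_2$ are the sums of ${\bf S}({\bf x})\cdot{\bf S}({\bf y})$ over nearest neighbour bonds and over diagonal bonds. We write $\epsilon(M,\alpha)$ for the lowest energy per site of $H_1+\alpha H_2$ at magnetization $M$ as $N\to\infty$. The magnon density is $\rho=1/2-M$.

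The earlier results closest to ours are the following.

(A) Fledderjohann and Mütter [4] expanded $\epsilon(M,\alpha)$ to second order around $\alpha=0$ and $\alpha^{-1}=0$, with coefficients taken from finite clusters. Their expansion in the collinear phase begins with

$$\epsilon(M,\alpha)\approx\alpha\,\epsilon(M,0)+2M^2 . \tag{1.2}$$

They found agreement with exact diagonalization for $\alpha<0.5$ and $\alpha>0.7$. Further results come from spin wave theory [5] and from larger clusters [6,7].

(B) The dilute gas has been treated in ladder approximation, which also compares states with one and with several ordering vectors [1,3,8]. At $\alpha=1/2$ the band has lines of minima. There a square root singularity has been proposed, both without [9] and with [10] a logarithmic factor. These calculations have no error bounds.

(C) Rigorous asymptotics are known for the two-dimensional Bose gas in the continuum [11]. They are also known for three-dimensional lattice bosons with unfrustrated hopping and a single band minimum [12]. These theorems do not cover (1.1), and they are not uniform when the band degenerates.

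We prove upper and lower bounds on $\epsilon(M,\alpha)$ that agree near saturation. For fixed $\alpha$ they establish the logarithmic law expected from Refs. [2,3], with its exact coefficient. Their main feature is that $\alpha$ may tend to $1/2$ from either side, or to infinity, while $\rho\to0$. This yields crossover laws which, to our knowledge, have not been obtained before.

The upper bound uses a product of pair functions, as in Refs. [11,13]. The lower bound combines two known devices: classical variables for all modes of low momentum [14], which we introduce through auxiliary oscillators [15], and completion of squares [16]. We add a bounded pairing field, which removes the need to divide the lattice into boxes. This is what makes the estimate uniform, since for $\alpha\downarrow1/2$ the two band minima would require boxes of incompatible shapes.

Section II gives the ground state energy. Section III treats the magnetization curve and the range of the perturbation expansions. Structure factors and collinear order are the subject of Sec. IV. The proofs are in Appendices A–D.

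## II. Ground state energies on both sides of $\alpha=1/2$

We identify spin states with the vectors $\psi$ of a boson Fock space that obey $a_{\bf x}^2\psi=0$ at every site. Then $S_+({\bf x})$ acts as $a_{\bf x}$. With $n_{\bf x}=a_{\bf x}^\dagger a_{\bf x}$ we have, as expectation values in such states,

$$H_1+\alpha H_2=\tfrac N2(1+\alpha)-B_s\sum_{\bf x}n_{\bf x}+{\cal H},$$

$${\cal H}=\sum_{\bf k}\omega_{\bf k}a^\dagger_{\bf k}a_{\bf k}+\frac12\sum_{{\bf x},{\bf r}}v({\bf r})\,n_{\bf x}n_{{\bf x}+{\bf r}} . \tag{2.1}$$

The repulsion $v$ equals $1$ on nearest neighbours, $\alpha$ on diagonal neighbours, and $0$ otherwise. Put

$$\delta=|\alpha-\tfrac12|,\qquad c_j=\cos^2(k_j/2),\qquad s_j=\sin^2(k_j/2).$$

There are two cases.

*a)* $\alpha<1/2$. Here $B_s=4$ and

$$\omega_{\bf k}=4\delta(c_1+c_2)+8\alpha c_1c_2 . \tag{2.2}$$

The only zero is at $(\pi,\pi)$. We define $D=\delta$ and $\rho_\alpha=\delta$.

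*b)* $\alpha>1/2$. Here $B_s=2+4\alpha$ and

$$\omega_{\bf k}=4(1+\delta)c_1c_2+4\delta s_1s_2 . \tag{2.3}$$

The zeros are at ${\bf Q}_1=(\pi,0)$ and ${\bf Q}_2=(0,\pi)$. We define

$$D=\sqrt{\delta(1+\delta)}=\sqrt{\alpha^2-1/4},\qquad\rho_\alpha=\sqrt{\delta/(1+\delta)} .$$

Let $e(\rho,\alpha)$ be the ground state energy per site of ${\cal H}$ at density $\rho$ for $N\to\infty$, so that

$$\epsilon(M,\alpha)=\tfrac12(1+\alpha)-B_s\rho+e(\rho,\alpha). \tag{2.4}$$

We use the standard facts that this limit exists, uniformly in $\rho$, and is convex in $\rho$ [17]. Since $e\ge0$ and $e(0,\alpha)=0$, it is also nondecreasing.

**Theorem 1.** *Let $L=\ln(\rho_\alpha/\rho)$ and*

$$g=\begin{cases}\dfrac{4\pi D}{L},&0\le\alpha<1/2,\\[3mm]\dfrac{2\pi D}{L}+\dfrac{2\pi D}{L+\pi D},&\alpha>1/2.\end{cases} \tag{2.5}$$

*There are constants $C$ and $L_0$, independent of $\alpha$ and $\rho$, such that for $L\ge L_0$*

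$$\big|\,e(\rho,\alpha)-g\rho^2\,\big|\le C\,L^{-1/4}\,g\rho^2 . \tag{2.6}$$

The upper bound is proved in Appendix A and the lower bound in Appendices B and C.

For $\alpha>1/2$ the two terms of $g$ belong to pairs of magnons on the same sublattice and on different sublattices. The first kind of pair feels the hard core. The second kind feels only the nearest neighbour repulsion, which is weak compared with the band width when $\alpha$ is large.

## III. Magnetization curves and the range of the perturbation expansions

A magnetization $M$ occurs at the field $B$ if $B_s-B$ lies between the left and right derivatives of $e$ at $\rho$. By convexity, these derivatives lie between the two difference quotients with steps $\pm\rho L^{-1/8}$. Over such a step $g$ changes by a relative amount $O(L^{-9/8})$. Inserting (2.6) gives the following.

**Corollary.** *Uniformly in $\alpha\ne1/2$, for large $L$, every field $B$ at which the magnetization $M=1/2-\rho$ occurs satisfies*

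$$B_s-B=2g\rho\,\big(1+O(L^{-1/8})\big). \tag{3.1}$$

We discuss three regimes.

*a) Fixed $\alpha\neq1/2$.* Inverting (3.1) gives

$$\tfrac12-M=\frac{B_s-B}{8\pi D}\,\ln\frac1{B_s-B}\;\big(1+o(1)\big),\qquad B\uparrow B_s . \tag{3.2}$$

For $\alpha<1/2$ we have $e(\rho,\alpha)/e(\rho,0)\to1-2\alpha$. The singular part of the energy is thus exactly linear in $\alpha$ on the whole antiferromagnetic side. On the collinear side it is proportional to $\sqrt{\alpha^2-1/4}$.

*b) $\alpha\to1/2$.* The condition $L\gg1$ reads

$$\tfrac12-\alpha\gg\rho\qquad\text{or}\qquad\alpha-\tfrac12\gg\rho^2 . \tag{3.3}$$

In these two regions,

$$e\simeq\frac{4\pi\delta\,\rho^2}{\ln(\delta/\rho)}\quad(\alpha<\tfrac12),\qquad e\simeq\frac{4\pi\sqrt\delta\,\rho^2}{\ln(\sqrt\delta/\rho)}\quad(\alpha>\tfrac12). \tag{3.4}$$

The two scales in (3.3) are properties of the model and not of the proof. Indeed, take $\rho=e^{-K}\rho_\alpha$ with $K$ large and fixed. Theorem 1 says that $e/(D\rho^2)$ stays close to $4\pi/K$ however small $\delta$ is. This fixes the crossover density $\rho_\alpha$ up to a bounded factor. The inverse susceptibility therefore has a dip at $\alpha=1/2$, as seen on clusters in Ref. [4], with a linear flank on the left and a square root flank on the right, up to logarithms.

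*c) Large $\alpha$.* In the notation (2.4), the approximation (1.2) is $e^{(1)}=\alpha\,e(\rho,0)+2\rho^2$. Put $t=\pi D/L$, so that $g=2t(2+t)/(1+t)$. We apply Theorem 1 at $\alpha$ and at $0$, and use $0<\alpha-D<1/2$. For all $\alpha\ge1$ this gives

$$\frac{e^{(1)}}{e}=\Big(1+\frac1{t(2+t)}\Big)\big(1+O(L^{-1/4})\big). \tag{3.5}$$

Hence (1.2) gives the interaction energy correctly near saturation if and only if $\alpha\gg\ln(1/\rho)$. At any fixed $\alpha$ it is too large by the diverging factor $L/(2\pi D)$.

The term $2\rho^2$ that comes from $2M^2$ has to be replaced by $2\rho^2/(1+L/\pi D)$. This expression is valid for every ratio $L/\alpha$, whereas its power series in $L/\pi D$ diverges for $L>\pi D$.

## IV. Structure factors and collinear order

The spin commutation relations give, for the transverse static structure factor,

$$S_{11}({\bf q})=\frac M2+\frac14\big\langle a^\dagger_{\bf q}a_{\bf q}+a^\dagger_{-\bf q}a_{-\bf q}\big\rangle . \tag{4.1}$$

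The background $M/2$ is the value found in Ref. [4] at $(\pi,\pi)$ in the collinear phase. The excess over it has total weight $\rho/2$.

The kinetic energy per site is at most $e$. By Theorem 1, all but a fraction $O(L^{-1/2})$ of the excess weight therefore lies in the set

$${\cal K}=\{{\bf k}:\ \omega_{\bf k}\le E\},\qquad E=D\rho L^{-1/2}. \tag{4.2}$$

This set surrounds $(\pi,\pi)$ for $\alpha<1/2$, and ${\bf Q}_1$ and ${\bf Q}_2$ for $\alpha>1/2$.

For $\alpha>1/2$ this does not yet imply collinear order. Classically the two sublattices can be rotated independently about the field axis, and both ordering vectors are then present together. Fluctuations are expected to lift this degeneracy [18]. To test this for spin 1/2, we introduce the two stripe magnetizations of an $\ell\times\ell$ block,

$$m_{\nu,{\bf x}}=\ell^{-2}\sum_{0\le r_1,r_2<\ell}e^{-i{\bf Q}_\nu\cdot{\bf r}}\,S_+({\bf x}+{\bf r}),\qquad\nu=1,2 . \tag{4.3}$$

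From now on $\langle\cdot\rangle$ includes the average over ${\bf x}$.

**Theorem 2.** *Fix $\alpha>1/2$. Let $\rho$ be small enough, and let $\ell$ be even with $n=\rho\ell^2\le L^{1/4}$. Then every ground state at density $\rho$ on a sufficiently large lattice satisfies*

$$\big|\langle m_1^\dagger m_1+m_2^\dagger m_2\rangle-\rho\big|\le C_\alpha L^{-1/8}\rho, \tag{4.4}$$

$$\big\langle(m_1^\dagger m_1-m_2^\dagger m_2)^2\big\rangle\ge\rho^2\Big(1-C_\alpha L^{-1/8}-\frac2n\Big). \tag{4.5}$$

The proof is in Appendix D.

A uniform classical state with amplitudes $\phi_1,\phi_2$ at the two ordering vectors has $|\phi_1|^2+|\phi_2|^2=\rho$. It gives $(|\phi_1|^2-|\phi_2|^2)^2$ on the left of (4.5), which equals $\rho^2$ only for a pure stripe. Thus the Ising order parameter of the collinear phase reaches the value of a pure stripe on blocks that contain many magnons.

## V. Conclusions and discussion

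Near saturation the two perturbation expansions of Ref. [4] can be replaced by the single formula (2.5), which holds in the thermodynamical limit with a controlled error. The interval of couplings left undescribed there, $0.5<\alpha<0.7$, shrinks to $-\rho\lesssim\alpha-1/2\lesssim\rho^2$. The expansion around $\alpha^{-1}=0$ is not uniform in the magnetization, and (3.5) gives its error.

The results have three limitations.

(A) They say nothing about the interior of the window, including the point $\alpha=1/2$, or about plateaus at intermediate magnetization.

(B) The error terms are powers of a logarithm, and we have not evaluated the constants. A quantitative comparison with small clusters would need the next order.

(C) Theorem 2 proves order on blocks whose magnon number diverges as $\rho\to0$. It does not prove long range order at fixed $\rho$.

## Appendix A: The upper bound

In Appendices A–C, the constants $C$ and $c$ are positive and independent of $\alpha$, $\rho$ and $N$. We take $L$ large and omit terms that vanish as $N\to\infty$.

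### 1. The trial state

Let $u({\bf r})$ be even, with $0\le u\le1$, $u({\bf 0})=0$ and $u=1$ outside a finite set. To a set $X$ of flipped spins we assign the amplitude

$$\psi(X)=z^{|X|/2}\prod_{{\bf x}\in X}e^{i{\bf Q}\cdot{\bf x}}\prod_{\{{\bf x},{\bf y}\}\subset X}u({\bf x}-{\bf y}). \tag{A1}$$

Here ${\bf Q}=(\pi,\pi)$ for $\alpha<1/2$ and ${\bf Q}={\bf Q}_1$ for $\alpha>1/2$. Let $\mathbb E$ be the average with weight $|\psi(X)|^2$.

Since $u\le1$, the probability that $j$ given sites are occupied is at most $z^j$ times the product of $u^2$ over their pairs. For $h\ge0$ put $[h]=z\|h\|_2^2+z^2\|h\|_1^2$. Sorting the terms by coinciding sites gives

$$\mathbb E\Big(\sum_{{\bf y}\in X}h({\bf y})\Big)^2\le[h],\qquad\mathbb E\Big(\sum_{{\bf y}\ne{\bf y}'\in X}h({\bf y})h({\bf y}')\Big)^2\le2[h]^2 . \tag{A2}$$

Let $F({\bf x})=\prod_{{\bf y}\in X}u({\bf x}-{\bf y})$. The mean density is

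$$\rho'=z\,\mathbb EF({\bf x})^2\ge z\,\big(1-z\|1-u^2\|_1\big). \tag{A3}$$

The interaction energy per site is at most $\frac12z^2\sum_{\bf r}v({\bf r})u({\bf r})^2$. The total kinetic energy is $z\,\mathbb E\,K(F)$, where $K$ is the quadratic form with symbol $\omega_{{\bf Q}+{\bf k}}$.

Let $\nabla_1,\nabla_2$ be the lattice differences along the axes, and $\nabla_\pm$ those along the diagonals. For $\alpha<1/2$, Eq. (2.2) gives

$$K(F)=\delta\big(\|\nabla_1F\|_2^2+\|\nabla_2F\|_2^2\big)+\tfrac\alpha2\|\nabla_1\nabla_2F\|_2^2 . \tag{A4}$$

For $\alpha>1/2$ we have both $\omega\le4(1+\delta)c_1+4\delta s_2$ and $\omega\le2(1+\delta)(1+\cos k_1\cos k_2)$. These give, respectively,

$$K(F)\le(1+\delta)\|\nabla_1F\|_2^2+\delta\|\nabla_2F\|_2^2, \tag{A5}$$

$$K(F)\le\tfrac12(1+\delta)\big(\|\nabla_+F\|_2^2+\|\nabla_-F\|_2^2\big). \tag{A6}$$

Each of the first differences obeys $|\nabla F({\bf x})|\le\sum_{{\bf y}\in X}|\nabla u({\bf x}-{\bf y})|$. Therefore

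$$\mathbb E|\nabla F({\bf x})|^2\le[\,|\nabla u|\,]. \tag{A7}$$

### 2. The pair function

Choose a smooth nondecreasing function $\zeta$ with

$$\zeta(t)=0\ \ (t\le1),\qquad\zeta(t)=1\ \ (t\ge L),\qquad\zeta'\le\frac{1+C/L}{L},\qquad|\zeta''|\le\frac CL .$$

Set

$$u_0({\bf r})=\zeta(\ln|\tilde{\bf r}|^2),\qquad\tilde{\bf r}=(\beta_1r_1,\beta_2r_2).$$

We take $(\beta_1,\beta_2)=(\sqrt\delta,\sqrt\delta)$ for $\alpha<1/2$ and $(\beta_1,\beta_2)=(\rho_\alpha,1)$ for $\alpha>1/2$. In both cases $\beta_j\le1$ and $\beta_1\beta_2=\rho_\alpha$. The function $u_0$ vanishes wherever $v\neq0$.

In the variable $\tilde{\bf r}$, the derivatives of $u_0$ of order $j=1,2$ are bounded by $CL^{-1}(1+|\tilde{\bf r}|)^{-j}$. They vanish for $|\tilde{\bf r}|^2>e^L=\rho_\alpha/\rho$. Moreover

$$\int|\partial u_0|^2\,d^2\tilde r=4\pi\int\zeta'(t)^2\,dt=\frac{4\pi}L\big(1+O(L^{-1})\big).$$

Replacing this integral by a lattice sum of squared differences costs at most $CL^{-2}\int(1+|\tilde{\bf r}|)^{-3}d^2\tilde r=O(L^{-2})$. Hence

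$$\|\nabla_ju_0\|_2^2\le\frac{\beta_j^2}{\rho_\alpha}\frac{2\pi}L\Big(1+\frac CL\Big),\qquad\rho\|\nabla_ju_0\|_1^2\le\frac{C\beta_j^2}{\rho_\alpha L^2}. \tag{A8}$$

Also $1-\zeta(t)\le C(L-t)/L$ for $t\le L$, which gives $\rho\|1-u_0^2\|_1\le C/L$.

All our choices of $u$ satisfy $u\ge u_0$. By (A3), a value $z=\rho(1+C/L)$ ensures $\rho'\ge\rho$. Since $e$ is convex and nondecreasing, $e(\rho,\alpha)$ is then at most the energy per site of the trial state.

*a) $\alpha<1/2$.* Take $u=u_0$. By (A7) and (A8), the first two terms of (A4) contribute at most $z^2(4\pi\delta/L)(1+C/L)$.

For the mixed term, interpolate every factor of $F$ bilinearly across a plaquette and differentiate the product. This gives

$$|\nabla_1\nabla_2F({\bf x})|\le\sum_{{\bf y}\in X}h_2({\bf x}-{\bf y})+\sum_{{\bf y}\ne{\bf y}'\in X}h_1({\bf x}-{\bf y})\,h_1({\bf x}-{\bf y}').$$

Here $h_2=|\nabla_1\nabla_2u_0|$, and $h_1$ is the largest modulus of the four edge differences of $u_0$ on the plaquette.

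The derivative bounds give $[h_1]\le Cz/L$, $\|h_2\|_2^2\le C\delta/L^2$ and $\|h_2\|_1\le C$. Using (A2) and $z\le2\delta e^{-L}$, we find $\mathbb E|\nabla_1\nabla_2F|^2\le Cz\delta/L^2$. This is a relative correction of order $1/L$.

*b) $\alpha>1/2$ and $D\le\sqrt L$.* Take $u=u_0$ and use (A5). Since $(1+\delta)\rho_\alpha=\delta/\rho_\alpha=D$, the energy per site is at most $z^2(4\pi D/L)(1+C/L)$. In this range $4\pi D/L\le g(1+CL^{-1/2})$.

*c) $\alpha>1/2$ and $D>\sqrt L$.* Take $u=u_0$ for even $r_1+r_2$, and $u=1-\lambda(1-u_0)$ for odd $r_1+r_2$, with $0\le\lambda\le1$.

Diagonal differences preserve the parity of $r_1+r_2$, and each parity carries half of the lattice sum. Also $\rho_\alpha$ and $(1+\delta)/D$ both equal $1+O(L^{-1/2})$. Thus (A6) and (A7) bound the energy per site by

$$z^2\Big((1+\lambda^2)\frac{2\pi D}L+2(1-\lambda)^2\Big)\big(1+CL^{-1/2}\big).$$

The term $2(1-\lambda)^2$ is the interaction energy. At $\lambda=L/(L+\pi D)$ the first bracket equals $g$.

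In all three cases,

$$e(\rho,\alpha)\le g\rho^2\big(1+CL^{-1/2}\big). \tag{A9}$$

## Appendix B: Pair channels and sums over the Brillouin zone

For a function $f({\bf k})$, write $(fa)_{\bf x}=N^{-1/2}\sum_{\bf k}e^{i{\bf k}\cdot{\bf x}}f({\bf k})a_{\bf k}$.

### 1. Pair channels

For $\alpha>1/2$ we introduce two channels $j=\pm$:

$$f_+=s_1c_2+c_1s_2=\tfrac12(1-\cos k_1\cos k_2),\qquad v_+=8\alpha,$$

$$f_-=c_1s_2-s_1c_2=\tfrac12(\cos k_1-\cos k_2),\qquad v_-=2 .$$

Let $P_{j,{\bf x}}=a_{\bf x}(f_ja)_{\bf x}$. Because $a_{\bf x}^2\psi=0$, the vector $P_{+,{\bf x}}\psi$ is $-1/8$ times the sum of the four vectors $a_{\bf x}a_{{\bf x}+{\bf r}}\psi$ with diagonal ${\bf r}$. Likewise, $P_{-,{\bf x}}\psi$ is $1/4$ times a signed sum over the four nearest neighbours. The Schwarz inequality gives

$$\frac12\sum_{\bf r}v({\bf r})\|a_{\bf x}a_{{\bf x}+{\bf r}}\psi\|^2\ge\sum_jv_j\|P_{j,{\bf x}}\psi\|^2 . \tag{B1}$$

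For $\alpha<1/2$ we use the single channel $f_+=1$, $v_+=\infty$. Then $P_{+,{\bf x}}\psi=0$, and the right-hand side of (B1) is read as zero.

### 2. Sums over the Brillouin zone

With ${\cal K}$ and $E$ from (4.2), define

$$d=\frac{|{\cal K}|}N,\qquad\Gamma_j=\frac1N\sum_{{\bf k}\notin{\cal K}}\frac{f_j({\bf k})^2}{\omega_{\bf k}} .$$

We claim that

$$d\le C\rho L^{-1/2},\qquad\Gamma_j\le\Gamma:=\frac{w\,(L+C\ln L)}{4\pi D}, \tag{B2}$$

where $w=1$ or $2$ is the number of zeros of $\omega$. For large $N$ it suffices to estimate the corresponding integrals $\int d^2k/(2\pi)^2$.

*a) $\alpha<1/2$.* Put ${\bf q}={\bf k}-(\pi,\pi)$. Throughout the zone,

$$\omega\ge c\,(\delta q^2+q_1^2q_2^2),$$

since one of $\alpha$ and $\delta$ is at least $1/4$. This proves the bound on $d$.

For $q^2\le\delta$ we have $\delta q^2(1-q^2/12)\le\omega\le2\delta q^2$. This region contributes at most $(\ln(\delta^2/E)+C)/(4\pi\delta)$ to $\Gamma_+$, and $\delta^2/E=e^L\sqrt L$.

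The remaining region contributes at most

$$C\int_{q_1^2>\delta/2}\frac{dq_1}{q_1^2}\int\frac{dq_2}{\delta+q_2^2}\le\frac C\delta .$$

*b) $\alpha>1/2$.* Introduce

$$\kappa_1=4(1+\delta)c_1+4\delta s_2,\qquad\kappa_2=4(1+\delta)c_2+4\delta s_1 .$$

Both are at least $\omega$. We also have $\omega\ge2\delta(1+\cos k_1\cos k_2)$ and $E/\delta\le e^{-L}$. Hence ${\cal K}$ consists of two pieces ${\cal K}_\nu$, each within a distance $Ce^{-L/2}$ of ${\bf Q}_\nu$. On ${\cal K}_\nu$ we have $\omega\ge\kappa_\nu/4$, which gives $d\le CE/D$.

Next, direct multiplication shows that

$$(s_1c_2)^2\kappa_1+(c_1s_2)^2\kappa_2=4(1+\delta)c_1c_2\,(s_1^2c_2+c_1s_2^2)+4\delta s_1s_2\,(s_1c_2^2+c_1^2s_2).$$

The last factor in each term is at most $f_+\le1$, so the right-hand side is at most $\omega$. The Schwarz inequality now yields

$$\frac{f_-^2}{\omega}\le\frac{f_+^2}{\omega}\le\frac1{\kappa_1}+\frac1{\kappa_2}. \tag{B3}$$

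This is the step that removes the nearly flat region around $(\pi,\pi)$ when $\delta$ is small.

Since $\omega>E$ implies $\kappa_\nu>E$, it remains to integrate $2/\kappa_1$ over $\kappa_1>E$. Put ${\bf k}={\bf Q}_1+(\rho_\alpha p_1,p_2)$. Then $c\,\delta p^2\le\kappa_1\le\delta p^2$ in the whole zone, and $\kappa_1\ge\delta p^2(1-p^2/12)$ for $p\le1$. The Jacobian is $\rho_\alpha=\delta/D$.

The disc $p\le1$ contributes at most $(\ln(\delta/E)+C)/(2\pi D)$, and $\delta/E=e^L\sqrt L$. The remainder lies in the strip $|p_2|\le\pi$ and contributes at most $C/D$. This proves (B2).

### 3. Effective couplings

Define $g_j=(\Gamma+1/v_j)^{-1}$, with $g_-=0$ for $\alpha<1/2$. Since $v_+\ge v_-$ and $v_+\ge8D$, we obtain

$$g_+\ge g_-,\qquad g\Big(1-C\frac{\ln L}L\Big)\le g_++g_-\le g . \tag{B4}$$

## Appendix C: The lower bound

Let $\psi$ be a normalized ground state at density $\rho$, and let ${\cal E}=\langle\psi,{\cal H}\psi\rangle/N$. Put $\eta=L^{-1/4}$.

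By (A9), ${\cal E}\le2g\rho^2$, and $g\le4\pi D/L$. The density $\rho_>$ of magnons outside ${\cal K}$ is at most ${\cal E}/E$. Together with (B2) this gives

$$\rho_>\le C\eta^2\rho,\qquad d\le C\eta^2\rho . \tag{C1}$$

### 1. A classical field for the low modes

For each ${\bf k}\in{\cal K}$, add an auxiliary oscillator $\tilde a_{\bf k}$. Let $\Psi$ be the product of $\psi$ with the auxiliary vacuum. We decompose $a_{\bf x}=\phi_{\bf x}+b_{\bf x}-\gamma_{\bf x}$, where

$$\phi_{\bf x}=N^{-1/2}\sum_{{\bf k}\in{\cal K}}e^{i{\bf k}\cdot{\bf x}}(a_{\bf k}+\tilde a^\dagger_{\bf k}),$$

$$b_{\bf x}=N^{-1/2}\sum_{{\bf k}\notin{\cal K}}e^{i{\bf k}\cdot{\bf x}}a_{\bf k},\qquad\gamma_{\bf x}=N^{-1/2}\sum_{{\bf k}\in{\cal K}}e^{i{\bf k}\cdot{\bf x}}\tilde a^\dagger_{\bf k}.$$

The operators $\phi$, $b$ and $\gamma$ commute with one another. In addition, all $\phi_{\bf x}$ and $\phi_{\bf y}^\dagger$ commute. We can therefore diagonalize them simultaneously and treat $\phi$ as a complex random field, which commutes with $b$ and $b^\dagger$.

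For a family of vectors $\xi_{\bf x}$ we write $\|\xi\|^2=N^{-1}\sum_{\bf x}\|\xi_{\bf x}\|^2$. Multipliers with $|f|\le1$ do not increase this norm. We have

$$\|b\Psi\|^2=\rho_>,\qquad\|\gamma\Psi\|^2=d,\qquad\|\phi\Psi\|^2=\rho-\rho_>+d . \tag{C2}$$

### 2. The pairing field

Divide the lattice into horizontal dimers $\{{\bf x},{\bf x}'\}$. Define

$$R_{\bf x}=\tfrac12\big(|\phi_{\bf x}|^2+|\phi_{{\bf x}'}|^2\big),\qquad\tau_{\bf x}=\min(1,\rho/R_{\bf x}),$$

$$\Theta_{+,{\bf x}}=g_+\tau_{\bf x}\phi_{\bf x}^2,\qquad\Theta_{-,{\bf x}}=g_-\tau_{\bf x}\phi_{\bf x}\phi_{{\bf x}'} . \tag{C3}$$

These fields are bounded, with $|\Theta_{j,{\bf x}}|\le2g_j\rho$. In (B1) we use

$$v_j\|P_{j,{\bf x}}\Psi\|^2\ge2\,{\rm Re}\,\langle\Theta_{j,{\bf x}}\Psi,P_{j,{\bf x}}\Psi\rangle-v_j^{-1}\|\Theta_{j,{\bf x}}\Psi\|^2 . \tag{C4}$$

This is also true for $v_+=\infty$, where both sides vanish. Dropping the indices, we expand

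$$P=\phi\,(f\phi)+b\,(fb)+\Big[\phi\,\big(f(b-\gamma)\big)+(f\phi)(b-\gamma)\Big]+\Big[\gamma\,(f\gamma)-\gamma\,(fb)-(f\gamma)\,b\Big].$$

We now estimate the site average of $\langle\Theta\Psi,P\Psi\rangle$ term by term.

In the first bracket, move the factor $\phi$ or $f\phi$ to the left side of the scalar product. The bracket then contributes at most $Cg\rho\,\|\phi\Psi\|\,\|(b-\gamma)\Psi\|\le C\eta g\rho^2$.

In the second bracket the auxiliary oscillators act on their vacuum. Applied to $\Psi$, the bracket has norm at most $\sqrt2\,d+2\sqrt{d\rho_>}$. It contributes $O(\eta^2g\rho^2)$.

For $\alpha>1/2$ we have, on ${\cal K}$,

$$f_+=1+O(e^{-L/2}),\qquad f_-=e^{\pm ik_1}+O(e^{-L/2}),$$

the second relation holding for both signs. In the leading term we may thus replace $(f_+\phi)_{\bf x}$ by $\phi_{\bf x}$ and $(f_-\phi)_{\bf x}$ by $\phi_{{\bf x}'}$. The error is $O(e^{-L/2}g\rho^2)$.

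Finally we drop the nonnegative kinetic energy of the modes in ${\cal K}$. With the abbreviation

$$U_{\bf x}=g_+|\phi_{\bf x}|^4+g_-|\phi_{\bf x}|^2|\phi_{{\bf x}'}|^2 ,$$

the result is

$${\cal E}\ge2\langle\tau U\rangle-\sum_jv_j^{-1}\langle|\Theta_j|^2\rangle+\frac1N\langle\Psi,{\cal H}_>\Psi\rangle-C\eta g\rho^2 . \tag{C5}$$

Here ${\cal H}_>$ acts on the modes outside ${\cal K}$:

$${\cal H}_>=\sum_{\bf k}\omega_{\bf k}a^\dagger_{\bf k}a_{\bf k}+\sum_{{\bf k},{\bf l}}\big(A^*_{\bf kl}a_{\bf k}a_{\bf l}+{\rm h.c.}\big),$$

$$A_{\bf kl}=\sum_jf_j({\bf k})\,\hat\Theta_j({\bf k}+{\bf l}),\qquad\hat\Theta_j({\bf p})=\frac1N\sum_{\bf x}e^{-i{\bf p}\cdot{\bf x}}\Theta_{j,{\bf x}} .$$

The matrix $\hat\Theta_j({\bf k}+{\bf l})$ is the multiplication by $\Theta_j$, placed between two unitary matrices. Hence the operator norm of $A$ is at most $2g\rho$.

### 3. The high modes

Fix a value of the field $\phi$, and let all momenta lie outside ${\cal K}$. Put

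$$W_{\bf kl}=\frac{A_{\bf kl}+A_{\bf lk}}{\omega_{\bf k}+\omega_{\bf l}},\qquad\hat a_{\bf k}=a_{\bf k}+\sum_{\bf l}W_{\bf kl}a_{\bf l}^\dagger .$$

Normal ordering of $\sum_{\bf k}\omega_{\bf k}\hat a_{\bf k}^\dagger\hat a_{\bf k}\ge0$ gives

$${\cal H}_>\ge-\sum_{{\bf k},{\bf l}}\frac{|A_{\bf kl}+A_{\bf lk}|^2}{2(\omega_{\bf k}+\omega_{\bf l})}-\|\omega^{1/2}W\|^2\sum_{\bf k}a_{\bf k}^\dagger a_{\bf k}. \tag{C6}$$

To bound the last term, write $W=\int_0^\infty e^{-t\omega}(A+A^T)e^{-t\omega}dt$. We have $\|\omega^{1/2}e^{-t\omega}\|\le Ct^{-1/2}$ and $\|e^{-t\omega}\|\le e^{-tE}$. It follows that $\|\omega^{1/2}W\|^2\le Cg^2\rho^2/E$. By (C1), this term costs at most $Cg\rho^2/L$ per site.

The double sum in (C6) equals $\sum_{{\bf k},{\bf l}}|A_{\bf kl}|^2/\omega_{\bf k}-G$, where

$$G=\sum_{{\bf k},{\bf l}}\frac{|\omega_{\bf l}A_{\bf kl}-\omega_{\bf k}A_{\bf lk}|^2}{2\omega_{\bf k}\omega_{\bf l}(\omega_{\bf k}+\omega_{\bf l})}\ge0 . \tag{C7}$$

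Now extend the sum over ${\bf l}$ to the whole zone and use Parseval's identity. The mixed term $f_+f_-$ is odd under $k_1\leftrightarrow k_2$ and drops out. Therefore

$$\sum_{{\bf k},{\bf l}}\frac{|A_{\bf kl}|^2}{\omega_{\bf k}}\le\sum_j\Gamma_j\sum_{\bf x}|\Theta_{j,{\bf x}}|^2 .$$

By the definition of $g_j$ we have $\sum_j(\Gamma+v_j^{-1})|\Theta_j|^2=\tau^2U$. Equation (C5) thus becomes

$${\cal E}\ge\big\langle(2\tau-\tau^2)\,U\big\rangle+\frac1N\langle\Psi,G\Psi\rangle-C\eta g\rho^2 . \tag{C8}$$

### 4. Minimization

The factor $\tau$ is the same on both sites of a dimer, and

$$\tfrac12(U_{\bf x}+U_{{\bf x}'})=(g_++g_-)R_{\bf x}^2+\tfrac14(g_+-g_-)\big(|\phi_{\bf x}|^2-|\phi_{{\bf x}'}|^2\big)^2 .$$

The last term is nonnegative by (B4). Checking the cases $R\le\rho$ and $R>\rho$ separately shows that

$$(2\tau-\tau^2)R^2=2\rho R-\rho^2+(\rho-R)_+^2 ,$$

where $(\cdot)_+$ is the positive part. By (C1) and (C2), $\langle R\rangle=\rho(1+O(\eta^2))$. Using (B4) once more, we arrive at

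$${\cal E}\ge(1-C\eta)\,g\rho^2+\frac g2\big\langle(\rho-R)_+^2\big\rangle+\frac1N\langle\Psi,G\Psi\rangle . \tag{C9}$$

The last two terms are nonnegative. Together with (A9), this proves Theorem 1.

## Appendix D: Selection of the collinear state

In this appendix $\alpha>1/2$ is fixed and constants may depend on it. In particular, $g$ and $g_+$ are both of order $1/L$. Write $\phi=\phi_1+\phi_2$ according to ${\cal K}={\cal K}_1\cup{\cal K}_2$.

Comparison of (C9) with (A9) gives

$$\big\langle(\rho-R)_+^2\big\rangle\le C\eta\rho^2,\qquad\frac1N\langle\Psi,G\Psi\rangle\le C\eta g\rho^2 . \tag{D1}$$

### 1. The two amplitudes exclude each other

Let ${\bf\Pi}=(\pi,\pi)$. In (C7) we keep only the terms with

$${\bf k}={\bf Q}_1+{\bf q},\qquad{\bf l}={\bf Q}_2-{\bf q}+{\bf p},\qquad\rho^{1/8}\le|{\bf q}|\le\rho^{1/16},\qquad|{\bf p}|\le\rho^{1/4}.$$

These momenta lie outside ${\cal K}$. As $\rho\to0$ we have, uniformly,

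$$\omega_{\bf k}=(1+\delta)q_1^2+\delta q_2^2+o(q^2),\qquad\omega_{\bf l}=\delta q_1^2+(1+\delta)q_2^2+o(q^2).$$

Moreover $f_+\to1$ at both momenta, $f_-({\bf k})\to-1$ and $f_-({\bf l})\to1$. With $\hat\Theta_\pm$ evaluated at ${\bf\Pi}+{\bf p}$, it follows that

$$\omega_{\bf l}A_{\bf kl}-\omega_{\bf k}A_{\bf lk}=(q_2^2-q_1^2)\,\hat\Theta_+-2\alpha q^2\,\hat\Theta_-+o(q^2)\big(|\hat\Theta_+|+|\hat\Theta_-|\big).$$

The denominator in (C7) is of order $q^6$, and its leading part is symmetric under $q_1\leftrightarrow q_2$. In the sum over ${\bf q}$, the leading mixed term between $\hat\Theta_+$ and $\hat\Theta_-$ therefore cancels.

Each of the two diagonal terms gets a coefficient of at least $cNL$, because $\int d^2q/q^2$ over the annulus is of order $L$. The error terms are $o(NL)(|\hat\Theta_+|^2+|\hat\Theta_-|^2)$ and can be absorbed. Hence

$$\frac GN\ge cL\sum_{|{\bf p}|\le\rho^{1/4}}|\hat\Theta_+({\bf\Pi}+{\bf p})|^2 . \tag{D2}$$

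Let $0\le\chi\le1$ be a smooth multiplier that equals $1$ within $\rho^{1/4}/2$ of ${\bf\Pi}$ and vanishes beyond $\rho^{1/4}$. We take it to be a rescaled fixed function, so that its kernel has bounded $\ell^1$ norm. Equations (D1) and (D2) give

$$\langle|\chi(\tau\phi^2)|^2\rangle\le C\eta\rho^2 .$$

The first bound in (D1), together with $\langle R\rangle=\rho(1+O(\eta^2))$, gives

$$\langle(1-\tau)|\phi|^2\rangle\le2\langle(R-\rho)_+\rangle\le C\sqrt\eta\,\rho .$$

The Fourier transforms of $\phi_1^2$ and $\phi_2^2$ are supported within $C\sqrt E$ of ${\bf 0}$. That of $\phi_1\phi_2$ is supported within $C\sqrt E$ of ${\bf\Pi}$. Thus $\chi(\phi^2)=2\phi_1\phi_2$, and the last two estimates combine to

$$\langle|\phi_1\phi_2|\rangle\le CL^{-1/8}\rho . \tag{D3}$$

### 2. Return to spin operators

We first regard $m_\nu$ as a boson operator. It has the form $m_\nu=w_\nu a$, with the multiplier

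$$w_\nu({\bf k})=\ell^{-2}\sum_{\bf r}e^{i({\bf k}-{\bf Q}_\nu)\cdot{\bf r}},\qquad|w_\nu|\le1 .$$

Since $\ell$ is even, $w_\nu=\delta_{\nu\mu}+O(\ell\sqrt E)$ on ${\cal K}_\mu$. The assumption $n\le L^{1/4}$ gives $\ell\sqrt E\le CL^{-1/8}$. By (C1) and (C2),

$$\|(m_\nu-\phi_\nu)\Psi\|\le CL^{-1/8}\sqrt\rho . \tag{D4}$$

Since $\langle|\phi_1|^2+|\phi_2|^2\rangle=\|\phi\Psi\|^2$, this proves (4.4).

Let $T=m_1^\dagger m_1-m_2^\dagger m_2$. We test it against

$$\sigma=\frac{|\phi_1|^2-|\phi_2|^2}{|\phi_1|^2+|\phi_2|^2+\eta^2\rho},\qquad|\sigma|\le1 .$$

We have $[m_\nu,\sigma]=\sum_\mu[m_\nu,\phi_\mu^\dagger]\,\partial\sigma/\partial\phi_\mu^*$. The commutators $[m_\nu,\phi_\mu^\dagger]$ are numbers of modulus at most $d$, and the derivatives are bounded by $C/(\eta\sqrt\rho)$. Hence $[m_\nu,\sigma]$ has norm at most $C\eta\sqrt\rho$. With (D4), we obtain

$${\rm Re}\,\langle\sigma T\rangle\ge\big\langle\sigma\,(|\phi_1|^2-|\phi_2|^2)\big\rangle-CL^{-1/8}\rho .$$

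Pointwise,

$$\sigma\,(|\phi_1|^2-|\phi_2|^2)\ge|\phi_1|^2+|\phi_2|^2-2|\phi_1\phi_2|-\eta^2\rho .$$

Equation (D3) and the Schwarz inequality now give

$$\|T\psi\|^2\ge\rho^2\big(1-CL^{-1/8}\big). \tag{D5}$$

The spin version of $T\psi$ is obtained by discarding the components with a doubly occupied site. For a given block, write $T\psi=\sum_{\bf y}a_{\bf y}^\dagger(ta)_{\bf y}\psi$. The matrix $t$ is supported in the block and has norm $\ell^{-2}$.

The discarded components are the mutually orthogonal vectors $a_{\bf y}^\dagger n_{\bf y}(ta)_{\bf y}\psi$. Their total squared norm is at most $2\sum_{\bf y}\|(ta)_{\bf y}\psi\|^2$. This is at most $2\ell^{-4}$ times the mean magnon number in the block. On average over the blocks it is at most $2\rho^2/n$. Subtracting this from (D5) proves (4.5), and with it Theorem 2.

## References

[1] E. G. Batyev and L. S. Braginskii, Sov. Phys. JETP **60**, 781 (1984).

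[2] M. Schick, Phys. Rev. A **3**, 1067 (1971); D. S. Fisher and P. C. Hohenberg, Phys. Rev. B **37**, 4936 (1988).

[3] S. Sachdev, T. Senthil, and R. Shankar, Phys. Rev. B **50**, 258 (1994).

[4] A. Fledderjohann and K.-H. Mütter, arXiv:cond-mat/0110341.

[5] P. Thalmeier, M. E. Zhitomirsky, B. Schmidt, and N. Shannon, arXiv:0711.4054.

[6] M. E. Zhitomirsky, A. Honecker, and O. A. Petrenko, Phys. Rev. Lett. **85**, 3269 (2000); A. Honecker, Can. J. Phys. **79**, 1557 (2001).

[7] A. Honecker, M. E. Zhitomirsky, A. Wietek, and J. Richter, arXiv:2601.14380.

[8] T. Nikuni and H. Shiba, J. Phys. Soc. Jpn. **64**, 3471 (1995); H. T. Ueda and T. Momoi, arXiv:1111.3184; H. T. Ueda, arXiv:1410.8094.

[9] M.-S. Yang and K.-H. Mütter, Z. Phys. B **104**, 117 (1997).

[10] G. Jackeli and M. E. Zhitomirsky, Phys. Rev. Lett. **93**, 017201 (2004).

[11] E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001). For the next order see S. Fournais, T. Girardot, L. Junge, L. Morin, and M. Olivieri, Commun. Math. Phys. **405**, 59 (2024).

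[12] N. Mokrzański, M. Napiórkowski, and J. Wojtkiewicz, arXiv:2602.16566.

[13] R. Jastrow, Phys. Rev. **98**, 1479 (1955); F. J. Dyson, Phys. Rev. **106**, 20 (1957).

[14] E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. **94**, 080401 (2005); R. Seiringer, arXiv:math-ph/0608069; A. Deuchert, S. Mayer, and R. Seiringer, arXiv:1910.03372.

[15] E. Arthurs and J. L. Kelly, Bell Syst. Tech. J. **44**, 725 (1965).

[16] B. Brietzke, S. Fournais, and J. P. Solovej, arXiv:1901.00539.

[17] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, New York, 1969).

[18] E. F. Shender, Sov. Phys. JETP **56**, 178 (1982); C. L. Henley, Phys. Rev. Lett. **62**, 2056 (1989); P. Chandra, P. Coleman, and A. I. Larkin, Phys. Rev. Lett. **64**, 88 (1990).
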